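\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}

\begin{document}
\title{Exchange of stability at the onset of vortex shedding for the Navier-Stokes flow in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes flow past an obstacle in 2D or 3D, near a Reynolds number at which a pair of simple eigenvalues of the linearization reaches the imaginary axis. Time-periodic flows are known to bifurcate there. The classical theory does not decide their stability, because the essential spectrum reaches the imaginary axis too. We prove that the sign of the Landau coefficient decides it. In the supercritical case there is a ball around the steady flow, of radius independent of the Reynolds number, from which every solution converges either to the steady flow or to the periodic orbit. The orbit is asymptotically stable and attracts an open dense subset of the ball. In the subcritical case it is unstable. The steady flow need not be small.
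\end{abstract}

\section{Introduction}
\label{intro}

We are concerned with a viscous incompressible fluid streaming past a fixed obstacle. The fluid occupies an exterior domain $\Omega\subset\R^n$, $n=2$ or $3$, with smooth boundary. Its velocity $u$ and pressure $p$ obey
\begin{equation}
\partial_tu+u\cdot\nabla u=\Delta u-\nabla p,\qquad \Div u=0,
\label{NS}
\end{equation}
\begin{equation}
u|_{\partial\Omega}=0,\qquad \lim_{|x|\to\infty}u=ae_1,
\label{BC}
\end{equation}
where $a>0$ plays the role of the Reynolds number.

Behind a circular cylinder, the steady flow gives way to periodic vortex shedding when the Reynolds number based on the diameter exceeds about $47$. The accepted explanation goes back to Landau \cite{La44}. A pair of eigenvalues $\mu\pm i\omega$ of the linearization enters the right half-plane, and the amplitude $r$ of the corresponding mode is expected to follow
\begin{equation}
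\dot r\approx\mu r-\beta r^3.
\label{landau}
\end{equation}
If $\beta>0$, a typical small disturbance should then approach an oscillation of amplitude $\sqrt{\mu/\beta}$. Experiments \cite{PMB87} and computations \cite{J87,SL07} agree well with this picture.

In bounded domains, bifurcation and exchange of stability were established by Yudovich \cite{Y71}, Iooss \cite{Io72}, and Joseph and Sattinger \cite{JS72}, and the nearby dynamics is described by a center manifold \cite{He81}. All this rests on a spectral gap. In exterior domains there is no gap, since the essential spectrum is the parabolic region
\begin{equation}
S_a=\{\lambda\in\mathbb C;\;a^2\re\lambda+(\im\lambda)^2\le0\},
\label{parabola}
\end{equation}
see \cite{Ba82a,FN10,G16}. The existence of bifurcating periodic flows was nevertheless proved by Babenko \cite{Ba82b} and Sazonov \cite{Sa94} in 3D, and by Galdi in 2D \cite{G16} and 3D \cite{G15}; see also \cite{MSU08}. These existence theorems do not describe the initial value problem.

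As for stability, eigenvalue criteria for steady flows in 3D are due to Sazonov \cite{Sa95} and Neustupa \cite{N16}. Sazonov \cite{Sa03} also studied the stability of a given periodic flow in 3D through the spectrum of its monodromy operator. In 2D, Maekawa \cite{Ma21} proved the stability of the steady flow at small Reynolds number. Exchange of stability without a spectral gap is known for a reaction-diffusion model \cite{BKSS04} and for viscous shocks \cite{BSZ10,SS08}. For \eqref{NS}--\eqref{BC} we know of no earlier result that deduces the stability of the bifurcating flow from the sign of $\beta$, or that determines the behavior of all nearby solutions.

This paper does both, in 2D and 3D, under spectral assumptions of the same kind as in bounded domains. For $\beta>0$ we treat all initial disturbances in a ball whose radius does not shrink as $\mu\to0$. They may decay as slowly as $|x|^{-1}$. For $\beta<0$ we show that the periodic flow is unstable.

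Our starting point is the argument of Hishida \cite{H26}, which continues that of Iwashita \cite{I89} and Kobayashi and Shibata \cite{KS98}. There a solenoidal cut-off reduces the exterior Oseen problem to the one in the whole space, up to a remainder with compact support. By compactness, mere uniqueness on the imaginary axis, the origin included, then yields estimates that are uniform in the velocity at infinity. We carry this scheme over to the time-dependent problem, with the spectral assumptions supplying the uniqueness. In 2D a further step is needed, because the wake of the steady flow is scale-critical and is not a compact perturbation. We rescale far downstream, where the wake becomes a parallel shear flow, and prove a second uniqueness theorem for that limit.

The resulting estimate, Proposition \ref{prop-lin}, replaces the center manifold. It implies that the noncritical part of a solution follows the critical mode, which gives a precise form of \eqref{landau}. It also implies that a solution defined for all times, with amplitude near $\sqrt{\mu/\beta}$, must be the periodic one.

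Some other ingredients have known origins. Deriving estimates from rescaling and a Liouville theorem is a standard device \cite{Si97}. For wake estimates that are uniform in time, see \cite{Mi84}. Placing the mean and the oscillating part of a periodic flow in different spaces is Galdi's idea \cite{G16}, and the faster spatial decay of the latter part is familiar from \cite{EK18}. The normal form computation is classical.

Section \ref{result} states the results. Section \ref{pre} contains kernel estimates and the cut-off argument, and Section \ref{lin} the main linear estimate. The steady and periodic flows are constructed in Section \ref{branch}. We derive the amplitude equation in Section \ref{amp} and prove the theorems in Section \ref{proof}.

\section{Results}
\label{result}

We write $x=(x_1,x')$, $\langle x\rangle=1+|x|$ and $B_R=\{|x|<R\}$. The obstacle $\R^n\setminus\Omega$ has nonempty interior and lies in $B_1$. Fields on $\Omega$ are extended by zero when necessary. The norms of $L^q$ and $W^{k,q}$ are $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$, and $\langle f,g\rangle=\int_\Omega f\cdot g\,dx$ is bilinear. The Helmholtz projections in $\Omega$ and $\R^n$ are $P$ and $\mathbb P$.

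We work in $L^6_\sigma=PL^6(\Omega)$ and put $\W=W^{1,6}_0(\Omega)\cap L^6_\sigma$. Note that $\W\subset L^\infty$. Let $A=-P\Delta$ be the Stokes operator, with $D(A)=W^{2,6}(\Omega)\cap\W$. It is known \cite{Ab05,FS94,GS89} that $-A$ generates an analytic semigroup and that
\begin{equation}
D((1+A)^{1/2})=\W,\qquad D((1+A)^{3/4})\subset W^{3/2,6}(\Omega).
\label{frac}
\end{equation}

The wake is described by the weight
\[
d(x)=1+|x'|+\max\{-x_1,0\}+\sqrt{\max\{x_1,0\}},
\]
which is comparable to $\langle x\rangle^{1/2}(1+|x|-x_1)^{1/2}$. We fix $a_0>0$ and a smooth steady solution $a_0e_1+U_0$ of \eqref{NS}--\eqref{BC}, with bounded derivatives, such that
\begin{equation}
|U_0|\le Cd^{1-n}.
\label{wake}
\end{equation}
This is the decay of physically reasonable solutions, see Remark \ref{rem-wake}.

For a solenoidal $U\in W^{1,\infty}(\Omega)$ we set
\[
L_{a,U}v=Av+P(a\partial_1v+U\cdot\nabla v+v\cdot\nabla U),\qquad D(L_{a,U})=D(A),
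\]
and $L_0=L_{a_0,U_0}$. We also set
\[
B(u,v)=-\tfrac12P\Div(u\otimes v+v\otimes u).
\]
If $ae_1+U$ is a steady flow and $L=L_{a,U}$, a disturbance $v$ of that flow obeys
\begin{equation}
\partial_tv+Lv=B(v,v).
\label{eq}
\end{equation}
Solutions of evolution equations are always mild solutions that are continuous with values in $\W$. They are determined by their initial values. Solutions of \eqref{eq} are real.

Throughout the paper we assume the following.
\begin{itemize}
\item[(H1)] If $v\in D(A)$, $dv\in L^\infty$ and $L_0v=0$, then $v=0$.
\item[(H2)] The spectrum of $-L_0$ in $\{\re\lambda\ge0\}\setminus\{0\}$ consists of two isolated, algebraically simple eigenvalues $\pm i\omega_0$, $\omega_0>0$.
\end{itemize}
Let $\phi_0\in D(A)$ and $\psi_0\in L^{6/5}_\sigma$ be eigenfunctions of $-L_0$ and of its transpose for $i\omega_0$, with $\langle\phi_0,\psi_0\rangle=1$.

With $S(t)f(x)=(e^{t\Delta}f)(x-ate_1)$ in $\R^n$, our phase space $X$ consists of all $f\in\W$ for which
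\[
\|f\|_X=\|f\|_{1,6}+\sup_{t\ge0}\|d\,S(t)f\|_{L^\infty(\R^n)}<\infty.
\]
This Banach space depends on $a$. By Lemma \ref{lem-ker} below, uniformly for $a$ near $a_0$,
\begin{equation}
\|df\|_\infty\le\|f\|_X\le C\big(\|\nabla f\|_6+\|\langle x\rangle f\|_\infty\big).
\label{X-emb}
\end{equation}

The first statement introduces the flows to be studied. In other function spaces their existence is known \cite{G16,G15,Sa94}. We prove it again because we need pointwise bounds.

\begin{proposition}
\label{prop-branch}
Assume \eqref{wake}, {\rm(H1)} and {\rm(H2)}, and let $a$ be close to $a_0$.
\begin{enumerate}
\item There is a steady solution $ae_1+U_a$ of \eqref{NS}--\eqref{BC}, equal to the given one for $a=a_0$, such that $dU_a$ is uniformly bounded and $U_a\to U_0$ in $W^{1,\infty}$ as $a\to a_0$. For $L=L_{a,U_a}$, the operator $-L$ has a simple eigenvalue $\lambda=\mu+i\omega$ which tends to $i\omega_0$.
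\item The equations
\[
L_0k_0=2B(\phi_0,\overline{\phi_0}),\qquad(2i\omega_0+L_0)k_2=B(\phi_0,\phi_0)
\]
have unique solutions $k_j\in D(A)$ with $dk_j\in L^\infty$. They define the Landau coefficient
\begin{equation}
\beta=-\re c_1,\qquad c_1=2\big\langle B(\phi_0,k_0)+B(\overline{\phi_0},k_2),\psi_0\big\rangle.
\label{beta}
\end{equation}
\item If $\mu\beta>0$, put $r_*=\sqrt{\mu/\beta}$. Then \eqref{eq} has a periodic solution $v_p$ of frequency $\nu=\omega+O(|\mu|)$ such that $\|v_p(t)\|_X\le Cr_*$ and, as $a\to a_0$,
\[
\sup_t\|v_p(t)-2r_*\re(e^{i\nu t}\phi_0)\|_{1,6}=o(r_*).
\]
\end{enumerate}
\end{proposition}

In the theorems, \eqref{eq} is taken with $L=L_{a,U_a}$. We denote by $\mathcal O=\{v_p(t);\,t\in\R\}$ the periodic orbit, and by $\dist$ the distance in $W^{1,6}(\Omega)$, which controls the uniform distance.

\begin{theorem}
\label{thm-super}
Assume \eqref{wake}, {\rm(H1)}, {\rm(H2)} and $\beta>0$. There are $\varepsilon,\delta>0$ with the following properties. Let $|a-a_0|<\delta$, and let $\mathcal B$ be the set of real $f\in X$ with $\|f\|_X<\varepsilon$. For every $v(0)\in\mathcal B$ the solution of \eqref{eq} is global and bounded in $X$. Moreover:
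\begin{enumerate}
\item If $\mu\le0$, then $\|v(t)\|_{1,6}\to0$ as $t\to\infty$, uniformly for $v(0)\in\mathcal B$.
\item If $\mu>0$, then $\mathcal O\subset\mathcal B$, and for every $v(0)\in\mathcal B$ either
\[
\lim_{t\to\infty}\dist(v(t),\mathcal O)=0\qquad\mbox{or}\qquad\lim_{t\to\infty}\|v(t)\|_{1,6}=0.
\]
The first alternative holds on an open dense subset of $\mathcal B$.
\item If $\mu>0$, the orbit is stable. For every $\eta>0$ there is $\eta'>0$ such that, if $v(0)\in\mathcal B$ and $\dist(v(0),\mathcal O)<\eta'$, then $\dist(v(t),\mathcal O)$ stays below $\eta$ and tends to zero.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm-sub}
Assume \eqref{wake}, {\rm(H1)}, {\rm(H2)} and $\beta<0$. There are $c,\delta>0$ such that, if $|a-a_0|<\delta$ and $\mu<0$, then every neighborhood of $v_p(0)$ in $X$ contains an initial value whose solution satisfies $\dist(v(t),\mathcal O)\ge cr_*$ at some time $t>0$.
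\end{theorem}

\begin{remark}
As in \cite{G16,G15,Sa94}, the spectral conditions are hypotheses. For the circular cylinder, the critical pair of eigenvalues and the sign $\beta>0$ are supported by computations \cite{J87,SL07}. We do not verify the hypotheses for a particular obstacle. Transversality of the crossing is not required, since only the sign of $\mu$ matters.
\end{remark}

\begin{remark}
The convergence in Theorem \ref{thm-super} is orbital. We claim neither a rate nor an asymptotic phase.
\end{remark}

\section{Preparatory results}
\label{pre}

We call $(a,U)$ \emph{$\delta$-admissible} if $U$ is real and solenoidal, and
\[
|a-a_0|+\|U-U_0\|_{1,\infty}\le\delta,\qquad
|U|\le\big(2\|d^{n-1}U_0\|_\infty+1\big)d^{1-n}+\delta d^{-1}.
\]
Here $U$ need not come from a steady flow. In Sections \ref{pre} and \ref{lin}, $L=L_{a,U}$ for such a pair with $\delta$ small, and all constants are uniform in the pair.

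For forcing terms we use the space $Y$ of tensors $F\in W^{1,6}(\Omega)$, and the space $Z$ of fields $g\in L^6_\sigma$, with finite norms
\[
\|F\|_Y=\|F\|_{1,6}+\|d^2F\|_\infty,\qquad\|g\|_Z=\|\langle x\rangle^ng\|_\infty.
\]
Clearly
\begin{equation}
\|u\otimes v\|_Y\le C\|u\|_X\|v\|_X,\qquad\|B(u,v)\|_6\le C\|u\|_{1,6}\|v\|_{1,6}.
\label{bilin}
\end{equation}

\subsection{The Oseen kernel in the whole space}

The kernel $E(x,t)$ of $e^{t\Delta}\mathbb P$ is a symmetric matrix with solenoidal columns. It solves the heat equation and satisfies the classical bounds
\begin{equation}
|\nabla^jE(x,t)|\le C_j(|x|+\sqrt t)^{-n-j}.
\label{E}
\end{equation}
The operator $e^{t\Delta}\mathbb P\Div$ is understood as convolution with $\nabla E$. Put
\[
\varrho(x,t)=|x-ate_1|+\sqrt t,\qquad K(x)=\int_0^\infty\varrho(x,t)^{-n-1}dt.
\]

\begin{lemma}
\label{lem-ker}
We have
\begin{gather}
(1+\varrho(x,t))^{-1}+\int_0^\infty(1+\varrho(x,s))^{-n}ds\le\frac C{d(x)},\label{k1}\\
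\int_{d(y)\ge l}K(x-y)d(y)^{-2}dy\le\frac Cl\qquad(l>0),\label{k2}\\
\int_{d(y)\le l}K(x-y)d(y)^{-2}dy\le\frac{Cl^{n-1}}{d(x)^n}\qquad(0<l\le d(x)/2),\label{k3}\\
\varrho(\cdot,t)^{-n-1}*d^{-j}\le Ct^{-1/2}d^{-j}\qquad(j=0,1,\ 0<t\le1),\label{k4}\\
|S(t)f|\le\frac{C\|\langle x\rangle f\|_\infty}{1+\varrho},\qquad
|S(t)g|\le\frac{C\|g\|_Z}{(1+\varrho)^n}\quad(g\in Z).\label{k5}
\end{gather}
In particular $K*d^{-2}\le C/d$.
\end{lemma}

\begin{proof}
The weight satisfies
\[
d(x+y)\le d(x)+d(y),\qquad d(x)\le3\langle x\rangle,\qquad|\{d\le l\}|\le Cl^{n+1}.
\]
From $d(x)\le d(x-ate_1)+d(ate_1)$ we get $1+\varrho\ge c(d(x)+|x_1-at|)$. This gives \eqref{k1}, and also $K\le Cd^{-n}$ for $|x|\ge1$, where $\varrho\ge c$. For $|x|<1$ we have $\varrho\ge c(|x|+\sqrt t)$, so $K\le C|x|^{1-n}$.

Hence $\int_{d\le3l}K\le Cl$ for $l\ge1$. Distinguishing whether $d(x-y)\le3l$ or not, we find $\int_{d(y)\le2l}K(x-y)dy\le Cl$. A dyadic sum gives \eqref{k2}. In \eqref{k3} we have $d(x-y)\ge d(x)/2$ and $\int_{d\le l}d^{-2}\le Cl^{n-1}$. This proves it for large $d(x)$, and for bounded $d(x)$ it follows from \eqref{k2}.

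The case $j=0$ of \eqref{k4} is a direct computation. For $j=1$ it remains to treat large $d(x)$ and the region $d(y)\le d(x)/2$. There $\varrho(x-y,t)\ge cd(x)$, and the integral of $d^{-1}$ over the region is at most $Cd(x)^n$.

For \eqref{k5} we estimate the heat integral at a point with $l=|x|+\sqrt t\ge1$. Split it by a smooth cut-off, at scale $l$, which equals one on $B_{l/4}$ and vanishes outside $B_{l/2}$. The outer part is bounded by the supremum of the data for $|y|\ge l/4$. In the inner part the truncated kernel is $O(l^{-n})$ and its gradient is $O(l^{-n-1})$. This gives the first bound. For the second, write $g_j=\Div(y_jg)$ and integrate by parts. The result is at most $Cl^{-n-1}\int_{B_l}|y|^{1-n}dy\,\|g\|_Z=Cl^{-n}\|g\|_Z$.
\end{proof}

\begin{remark}
\label{rem-wake}
Physically reasonable solutions satisfy \eqref{wake}. For $n=3$ see \cite{F98}. For $n=2$, the asymptotic formula and the integral representation in \cite{Sm65} and \cite[Chapter XII]{G-b} give
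\[
|U_0|\le C(d^{-1}+\langle x\rangle^{-7/8}),\qquad|U_0|\le C(d^{-1}+K*|U_0|^2).
\]
It remains to note that $K*\langle\cdot\rangle^{-7/4}\le C/d$. For this use $K(x-y)\le Cd(x)^{-2}$ where $|y|\le cd(x)$, and H\"older's inequality with $K\in L^{8/5}$ elsewhere.
\end{remark}

\subsection{Cut-off argument}

By \eqref{frac} and standard theory \cite{He81}, solutions of $\partial_tu+(\sigma+L)u=f$ satisfy
\begin{equation}
\begin{split}
\sup_{[0,T]}\|u\|_{1,6}&\le C_T\big(\|u(0)\|_{1,6}+\sup_{[0,T]}\|f\|_6\big),\\
\|u\|_{C^{1/8}([1,2];W^{3/2,6})}&\le C\big(\|u(0)\|_6+\sup_{[0,2]}\|f\|_6\big).
\end{split}
\label{local}
\end{equation}
Here and below $\sigma\ge0$ is an auxiliary damping parameter, and constants may depend on an upper bound for it.

\begin{lemma}
\label{lem-cpt}
Let $\partial_tu_k+(\sigma_k+L_{a_k,U_k})u_k=f_k$ on intervals that exhaust $\R$. Suppose that $\sigma_k$, $\|du_k(t)\|_\infty$ and $\|f_k(t)\|_6$ are uniformly bounded. Then a subsequence of $u_k$ converges in $C_{\rm loc}(\R;\W)$.
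\end{lemma}

\begin{proof}
By \eqref{local} a subsequence converges locally uniformly on $\overline\Omega\times\R$. Since $d^{-1}\in L^6$, it converges in $C_{\rm loc}(\R;L^6)$. Interpolation with \eqref{local} finishes the proof.
\end{proof}

If the coefficients converge ($U_k$ in $W^{1,\infty}$) and $f_k$ converges in $C_{\rm loc}(\R;L^6)$, the limit solves the limiting equation. By \eqref{bilin} this applies to \eqref{eq} as well.

Let $J=[0,\infty)$ or $J=\R$, and consider
\begin{equation}
\partial_tu+(\sigma+L)u=P\Div F+g+\sigma f\qquad(t\in J).
\label{lin-eq}
\end{equation}
We take $F$ continuous in $W^{1,6}$ and $g,f$ continuous in $L^6_\sigma$. The size of the data is
\begin{equation}
N=\|u(0)\|_X+\sup_J\big(\|F\|_Y+\|g\|_Z+\|f\|_X\big),
\label{N}
\end{equation}
where the first term is omitted if $J=\R$.

Fix $\chi\in C_0^\infty(B_2)$ with $\chi=1$ near $\overline{B_1}$. Let $\mathbb B$ be the Bogovskii operator of the annulus $\{1<|x|<2\}$. It inverts the divergence on functions of mean zero and is bounded from $W_0^{k,q}$ to $W_0^{k+1,q}$, $1<q<\infty$ \cite[Section III.3]{G-b}. If $\Psi$ is smooth and solenoidal for $|x|\ge1$ and has zero flux, then
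\[
\mathcal C\Psi=(1-\chi)\Psi+\mathbb B[\Psi\cdot\nabla\chi]
\]
is solenoidal, vanishes in $B_1$, and equals $\Psi$ outside $B_2$. In \cite{H26} this cut-off is applied to the solution. We apply it to the adjoint kernel, so that the pressure never appears.

\begin{lemma}
\label{lem-rep}
Let $u$ solve \eqref{lin-eq}. If $J=\R$, assume that $u$ is bounded in $X$. Then for $t\in J$ and $t'\ge0$,
\begin{equation}
S(t')u(t)=-\int_{\inf J}^te^{-\sigma(t-s)}S(t+t'-s)\mathbb P\Div(U\otimes u+u\otimes U)(s)\,ds+\mathcal R,
\label{rep}
\end{equation}
where
\[
|\mathcal R(x)|\le\frac C{d(x)}\Big(N+\sup_{s\le t}\|u(s)\|_6\Big)\qquad(|x|\ge4).
\]
\end{lemma}

\begin{proof}
Let first $J=[0,\infty)$ and $t'>0$. Put $t_1=t+t'$ and $G=F-U\otimes u-u\otimes U$. For fixed $|x|\ge4$ let $\Psi(y,s)$ be a column of $E(x-y-a(t_1-s)e_1,t_1-s)$. It is solenoidal and satisfies $(\partial_s+\Delta+a\partial_1)\Psi=0$.

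We test \eqref{lin-eq} with $e^{-\sigma(t-s)}\mathcal C\Psi$, which lies in the domain of the Stokes operator in $L^{6/5}_\sigma$. Write $\mathcal C\Psi=\Psi-\Psi'$. The terms containing $\Psi$ give
\begin{multline*}
S(t')u(t)=e^{-\sigma t}S(t_1)u(0)\\
+\int_0^te^{-\sigma(t-s)}S(t_1-s)(\mathbb P\Div G+g+\sigma f)\,ds+\mathcal R',
\end{multline*}
where $\mathcal R'$ collects the terms containing $\Psi'$.

The field $\Psi'$ is supported in $\overline{B_2}$. For $|y|\le2$ and $|x|\ge4$ we have $\varrho(x-y,\tau)\ge c(1+\varrho(x,\tau))$. So \eqref{E} and the bounds for $\mathbb B$ give
\[
|\Psi'|+|\nabla\Psi'|+|\nabla^2\Psi'|+|\partial_s\Psi'|\le C(1+\varrho(x,t_1-s))^{-n}.
\]
In $\mathcal R'$ these functions are paired only with $u$, $G$, $g$ and $\sigma f$, either at $s=0,t$ or under the time integral. Thus \eqref{k1} gives the required bound for $\mathcal R'$.

The terms with $u(0)$ and $\sigma f$ are at most $N/d$, by the definition of $X$. Those with $F$ and $g$ are at most $CN/d$, by $K*d^{-2}\le C/d$, \eqref{k5} and \eqref{k1}. The case $t'=0$ follows by passing to the limit. For $J=\R$, start at a time $t_0\to-\infty$ and use $\|S(\tau)u(t_0)\|_\infty\le C\tau^{-n/12}\|u(t_0)\|_6$.
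\end{proof}

\begin{lemma}
\label{lem-loc}
If $J=[0,\infty)$, the solution of \eqref{lin-eq} satisfies $\sup_{[0,1]}\|u\|_X\le CN$. If $\|v(0)\|_X$ is small, the solution of \eqref{eq} exists on $[0,1]$ and satisfies $\sup_{[0,1]}\|v\|_X\le C\|v(0)\|_X$, and the map $v(0)\mapsto v(1)$ is real analytic in $X$.
\end{lemma}

\begin{proof}
By \eqref{local}, $\|u\|_{1,6}\le CN$ on $[0,1]$. Hence \eqref{rep} with $t'=0$ gives, on all of $\R^n$,
\[
|u(t)|\le\frac{CN}d+C\int_0^t\varrho(\cdot,t-s)^{-n-1}*|u(s)|\,ds.
\]
We iterate this Volterra inequality, using \eqref{k4} and the boundedness of $u$, and obtain $|u|\le CN/d$. Then \eqref{rep} with general $t'$ gives the bound in $X$. For $|x|\le4$ one simply uses $|S(t')u|\le\|u\|_\infty$. The assertions on \eqref{eq} follow from \eqref{bilin} and the analytic implicit function theorem.
\end{proof}

\subsection{The resolvent away from the origin}

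Let $\Lambda=\{|\re\lambda|\le\omega_0^2/(8a_0^2),\ |\im\lambda|\ge\omega_0/2\}$. For $a$ near $a_0$ this set stays at a positive distance from $S_a$.

\begin{lemma}
\label{lem-decay}
Let $\lambda\in\Lambda$, $u\in D(A)$ and $(\lambda+L)u=P\Div F+g$. Then, uniformly in $\lambda$,
\[
\|u\|_Z\le CN',\qquad N'=|\lambda|\|u\|_6+\|u\|_{2,6}+\|F\|_{1,6}+\|\langle x\rangle^nF\|_\infty+\|g\|_Z.
\]
\end{lemma}

\begin{proof}
Put $\kappa=\sqrt{\lambda+a^2/4}$. On $\Lambda$ we have $\re\kappa-a/2\ge c|\kappa|$. The fundamental solution $\gamma$ of $\lambda-\Delta+a\partial_1$ is $e^{ax_1/2}$ times that of $\kappa^2-\Delta$. Therefore $|\gamma|+|\nabla\gamma|\le C|x|^{1-n}e^{-c|x|}$, and each derivative of $\gamma$ is $O(e^{-c|x|})$ for $|x|\ge1/4$, uniformly in $\lambda$.

The matrix $\Gamma=\gamma I+\nabla^2(-\Delta)^{-1}\gamma$ is then bounded in $W^{1,5/4}(\R^n)$ by the Calder\'on-Zygmund theorem. Splitting $\gamma$ smoothly at $|y|\approx|x|/2$ shows that $|\nabla^j\Gamma(x)|\le C|x|^{-n-j}$ for $|x|\ge1$ and $j=0,1$. Consequently
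\begin{equation}
\|\nabla\Gamma\|_1\le C,\qquad(|\gamma|+|\nabla\Gamma|)*\langle\cdot\rangle^{-n}\le C\langle\cdot\rangle^{-n}.
\label{Gamma}
\end{equation}

Let $G=F-U\otimes u-u\otimes U$. The pressure $p$ of $u$ satisfies $\|\nabla p\|_6\le CN'$, and we give it mean zero on $\Omega\cap B_2$. The zero extensions satisfy
\[
(\lambda-\Delta+a\partial_1)u+\nabla p=\Div G+g+m,\qquad\Div u=0\qquad\mbox{in }\R^n.
\]
Here $m$ is a measure on $\partial\Omega$ formed from the traces of $\nabla u$, $p$ and $G$, so its mass is at most $CN'$. It follows that $u=\nabla\Gamma*G+\gamma*g+\Gamma*m$. Indeed, the difference lies in $L^6+L^{5/4}$ and its Fourier transform is supported at the origin.

Given $\epsilon>0$, we have $|U|\le\epsilon$ outside a fixed ball, and $|u|\le CN'$ everywhere. Thus
\[
|u|\le C_\epsilon N'\langle x\rangle^{-n}+C\epsilon\,|\nabla\Gamma|*|u|.
\]
For small $\epsilon$, iteration with \eqref{Gamma} gives the result.
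\end{proof}

By (H2) and the perturbation theory of isolated eigenvalues, $-L$ has a simple eigenvalue $\lambda=\mu+i\omega$ near $i\omega_0$. We choose eigenfunctions $\phi$, $\psi$ of $-L$ and its transpose with $\langle\phi,\psi\rangle=1$, in such a way that $(\lambda,\phi,\psi)\to(i\omega_0,\phi_0,\psi_0)$ in $\mathbb C\times D(A)\times L^{6/5}$ as $\delta\to0$. By Lemma \ref{lem-decay} and \eqref{X-emb}, $\phi$ is uniformly bounded in $Z\cap X$. Hence the spectral projection
\[
Qf=f-\langle f,\psi\rangle\phi-\langle f,\overline\psi\rangle\overline\phi
\]
is bounded on $X$, and $1-Q$ is bounded from $L^6_\sigma$ to $Z\cap X$. We write $Q_0$ for the projection belonging to $L_0$.

\section{Linearized problem}
\label{lin}

We need two uniqueness results. The first governs the flow at finite distance from the obstacle, and the second governs the far wake.

\begin{lemma}
\label{lem-near}
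Let $\sigma\ge0$, and let $u=Q_0u$ solve $\partial_tu+(\sigma+L_0)u=0$ on $\R$. If $du$ is bounded, then $u=0$.
\end{lemma}

\begin{proof}
The solution is bounded in $L^6$, hence in $D(A)$. Its Fourier transform in time satisfies $(i\tau+\sigma+L_0)\widehat u=0$ as a distribution. By (H2), this operator has an inverse on $Q_0L^6_\sigma$ which is smooth in $\tau\ne0$. So $\widehat u$ is supported at $\tau=0$, and the bounded function $u$ is constant in time. It vanishes by (H2) if $\sigma>0$, and by (H1) if $\sigma=0$.
\end{proof}

\begin{lemma}
\label{lem-far}
Let $\sigma\in[0,\infty]$. Let $W=W_1(\xi_2,\tau)e_1$ and $v(\xi,\tau)$ be measurable fields on $\R^2\times(0,\infty)$ with $|W|+|v|\le C(|\xi_2|+\sqrt\tau)^{-1}$, where $C$ is arbitrary. If
\begin{equation}
v(\tau)=-\int_0^\tau e^{-\sigma(\tau-s)}e^{(\tau-s)\Delta}\mathbb P\Div H(s)\,ds
\label{far-eq}
\end{equation}
with $H=W\otimes v+v\otimes W$, then $v=0$.
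\end{lemma}

\begin{proof}
We use the norm $\|f\|^2=\int\|f(\cdot,\xi_2)\|_\infty^2\,d\xi_2$, for which Young's inequality with $L^1$ kernels holds. The assumptions give $\|v(\tau)\|\le C\tau^{-1/4}$ and $|W|\le C\tau^{-1/2}$.

The equation commutes with convolution in $\xi_1$. It therefore suffices to treat $v$ after convolution in $\xi_1$ with a function whose Fourier transform lies in $C_0^\infty$. Then $H=\varphi*_1H$ for some Schwartz function $\varphi(\xi_1)$, and $\partial_1E$ may be replaced by $\varphi*_1\partial_1E$ in \eqref{far-eq}. By \eqref{E}, for $0<t\le1$,
\[
\|\varphi*_1\partial_1E(t)\|_1\le C\|\chi E(t)\|_1+C\|\partial_1((1-\chi)E(t))\|_1\le C\log\frac2t\le Ct^{-1/4}.
\]

Now $H_{22}=0$, $H_{12}=H_{21}=W_1v_2$ and $\partial_2E_{21}=-\partial_1E_{11}$. So every term $\partial_kE_{ij}*H_{jk}$ in \eqref{far-eq} has a kernel of the above type, with one exception. This is $\partial_2E_{11}*(W_1v_2)$, which occurs only in the equation for $v_1$ and whose kernel has $L^1$ norm $Ct^{-1/2}$. For $M_j=\sup_{0<\tau\le T}\tau^{1/4}\|v_j(\tau)\|$ and $T\le1$ we obtain
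\[
M_2\le CT^{1/4}(M_1+M_2),\qquad M_1\le CT^{1/4}(M_1+M_2)+CM_2.
\]
Thus $M_1=M_2=0$ for small $T$. For $\tau\ge T$ the coefficient $W$ is bounded, and the singular Gronwall inequality gives $v=0$.
\end{proof}

\begin{proposition}
\label{prop-lin}
Let $(a,U)$ be $\delta$-admissible with $\delta$ small, and consider
\[
\partial_tu+Lu=Q(P\Div F+g),\qquad u=Qu\qquad(t\in J),
\]
with $F$ bounded in $Y$ and $g$ bounded in $Z$, both continuous as in \eqref{lin-eq}.
\begin{enumerate}
\item If $J=[0,\infty)$ and $u(0)\in QX$, then
\begin{equation}
\sup_J\|u\|_X\le C\Big(\|u(0)\|_X+\sup_J\|F\|_Y+\sup_J\|g\|_Z\Big).
\label{main}
\end{equation}
\item If $J=\R$, exactly one solution is bounded in $X$. It satisfies \eqref{main} without the term $\|u(0)\|_X$.
\item For $F\in Y$, the equation $Lu=P\Div F$ has exactly one solution in $X\cap D(A)$, and $\|u\|_X+\|u\|_{2,6}\le C\|F\|_Y$.
\end{enumerate}
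\end{proposition}

\begin{proof}
By Lemma \ref{lem-loc} we can fix $\sigma_1>0$ such that $e^{-\sigma_1}e^{-L}$ has norm at most $1/2$ on $X$. For $0\le\sigma\le\sigma_1$ consider
\begin{equation}
\partial_tu+(\sigma+L)u=Q(P\Div F+g+\sigma f),\qquad u=Qu.
\label{damped}
\end{equation}
This is of the form \eqref{lin-eq}, because the terms produced by $1-Q$ can be included in $g$. We claim that, for small $\delta$ and either choice of $J$,
\begin{equation}
\sup_J\|u\|_X\le C_*N\qquad\mbox{whenever the left side is finite.}
\label{apriori}
\end{equation}
If not, there are $\delta_k$-admissible pairs $(a_k,U_k)$, convergent $\sigma_k$, and solutions $u_k$ with
\[
\delta_k\to0,\qquad N_k\to0,\qquad\sup_J\|u_k\|_X=1.
\]
We pass to subsequences without further mention.

\medskip
\emph{Step 1. The near field.} We show that $\sup_J\|u_k\|_{1,6}\to0$. Suppose $\|u_k(t_k)\|_{1,6}\ge c>0$. If $J=[0,\infty)$, then $t_k\to\infty$ by \eqref{local}. In either case Lemma \ref{lem-cpt} gives a nonzero limit of $u_k(t_k+\cdot)$, contrary to Lemma \ref{lem-near}.

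The remainder in \eqref{rep} is therefore $o(1)/d$. Using $K*d^{-2}\le C/d$, we get $1\le C\sup_J\|du_k\|_\infty+o(1)$. So there are points $(x_k,t_k)$ with
\begin{equation}
l_k|u_k(x_k,t_k)|\ge c>0,\qquad l_k=d(x_k).
\label{lower}
\end{equation}
Since $u_k\to0$ uniformly, $l_k\to\infty$. If $J=[0,\infty)$, we extend $u_k$ by zero to $t<0$.

\medskip
\emph{Step 2. Rescaling.} Put $\xi_k=(0,x_k'/l_k)$ and $\tau_k=x_{k,1}/(a_kl_k^2)$. Since $|x_k'|\le l_k$ and $-l_k\le x_{k,1}\le l_k^2$, we may assume that $(\xi_k,\tau_k)$ converges, with $\lim\tau_k\ge0$. With $y_k(\xi,\tau)=l_k\xi+a_kl_k^2\tau e_1$, define
\[
v_k(\xi,\tau)=l_ku_k\big(y_k,t_k+l_k^2(\tau-\tau_k)\big),\qquad W_k=l_kU_k(y_k),\qquad\varpi_k=\frac{l_k}{d(y_k)}.
\]
Then $|v_k|+|W_k|\le C\varpi_k$, $\varpi_k(\xi_k,\tau_k)=1$ and $|v_k(\xi_k,\tau_k)|\ge c$. Locally uniformly for $\tau\ne0$,
\[
\varpi_k\to\varpi=\begin{cases}(|\xi'|+\sqrt{a_0\tau})^{-1}&(\tau>0),\\0&(\tau<0).\end{cases}
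\]
Let $H_k=W_k\otimes v_k+v_k\otimes W_k$. Where $|y_k|\ge4$, formula \eqref{rep} with $t'=0$ becomes
\begin{equation}
v_k(\xi,\tau)=-\int_{-\infty}^\tau\!\int e^{-\sigma_kl_k^2(\tau-s)}\nabla E(\xi-\zeta,\tau-s)H_k(\zeta,s)\,d\zeta\,ds+o(1)\varpi_k.
\label{scaled}
\end{equation}
We may assume that $\sigma_kl_k^2\to\sigma_*\in[0,\infty]$, and that $W_k\to W$ and $H_k\to H$ weakly-$*$ on compact subsets of $\{\tau>0\}$.

\medskip
\emph{Step 3. Passage to the limit.} Take any points $(\xi^k,\tau^k)\to(\xi,\tau)$ with $\tau\ge0$ and $\varpi_k(\xi^k,\tau^k)$ bounded. We claim that $v_k(\xi^k,\tau^k)$ tends to the right side of \eqref{far-eq} at $(\xi,\tau)$, with $\sigma=\sigma_*$.

Let $\epsilon>0$ be small. In the original variables, \eqref{k2} and \eqref{k3} show that the regions $\varpi_k(\zeta,s)<\epsilon$ and $\varpi_k(\zeta,s)>1/\epsilon$ contribute at most $C\epsilon$ to the integral of $|\nabla E|\varpi_k^2$. By Fatou's lemma the same holds with $\varpi$ in place of $\varpi_k$.

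In the remaining region we have
\[
|H_k|\le C\epsilon^{-2},\qquad|\zeta'|\le1/\epsilon,\qquad\zeta_1\ge-a_kl_ks-1/\epsilon.
\]
Its part with $s<-1$ therefore contributes at most $C_\epsilon\int_1^\infty(l_ks)^{-n}ds$, which tends to zero. On $\{s>-1\}$ the kernels in \eqref{scaled}, extended by zero for $s>\tau^k$, converge in $L^1$. There $H_k1_{\{\epsilon\le\varpi_k\le1/\epsilon\}}$ converges weakly-$*$ in $L^\infty$ to $H1_{\{\epsilon\le\varpi\le1/\epsilon\}}$. Letting $k\to\infty$ and then $\epsilon\to0$ proves the claim.

In particular $v_k$ converges pointwise on $\{\tau>0\}$ to a field $v$ with $|v|\le\varpi$. By dominated convergence $H=W\otimes v+v\otimes W$, and \eqref{far-eq} holds.

If $n=3$, admissibility gives $W=0$. Let $n=2$. Since $U_k$ does not depend on time, $\partial_{\xi_1}W_k=(a_kl_k)^{-1}\partial_\tau W_k$, so $W$ does not depend on $\xi_1$. As $\Div W=0$ and $|W|\le C\varpi$, its second component vanishes. Lemma \ref{lem-far} then gives $v=0$.

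In both cases $H=0$. Applying the claim to $(\xi_k,\tau_k)$, we contradict \eqref{lower}. This proves \eqref{apriori}.

\medskip
\emph{Step 4. Boundedness.} Let $J=[0,\infty)$. Call $\sigma$ good if the solution of \eqref{damped} is bounded in $X$ for all data with $N<\infty$. By its choice and Lemma \ref{lem-loc}, $\sigma_1$ is good.

Let $\sigma$ be good and $\vartheta=1/(2C_*+2)$. Equation \eqref{damped} with parameter $(1-\vartheta)\sigma$ is the same as \eqref{damped} with parameter $\sigma$ and with $(1-\vartheta)f+\vartheta u$ in place of $f$. By \eqref{apriori} it is solved by contraction among functions bounded in $X$. So all the numbers $(1-\vartheta)^j\sigma_1$ are good.

Now take $f=0$ and let $j\to\infty$. The solutions converge in $C_{\rm loc}(J;\W)$, and $\|\cdot\|_X$ is lower semicontinuous on $\W$. This proves the first assertion.

For the second, solve with zero data at time $-j$ and use Lemma \ref{lem-cpt}. Uniqueness follows from \eqref{apriori}. If $F$ is constant in time and $g=0$, this unique solution is constant too. Since $L$ is invertible on the range of $1-Q$, the third assertion follows.
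\end{proof}

\section{Steady and periodic flows}
\label{branch}

This section proves Proposition \ref{prop-branch}. Its second part follows at once from Proposition \ref{prop-lin}, Lemma \ref{lem-decay}, (H1) and (H2).

\subsection{Steady flows}

Let $s=a/a_0$, let $p_0$ be the pressure of the given flow, and put
\[
\widetilde U=sU_0+s\,\mathcal C[U_0(s\,\cdot)-U_0],\qquad\widetilde p=\chi p_0+(1-\chi)s^2p_0(s\,\cdot).
\]
The pair $(a,\widetilde U)$ is $\delta$-admissible with $\delta\to0$ as $a\to a_0$. The field $ae_1+\widetilde U$ satisfies \eqref{BC}, and by scaling it solves the steady equations outside $B_2$.

In $\Omega\cap B_2$ the residual is $O(|a-a_0|)$ in $L^6$. Extend it into the obstacle by a constant so that its mean over $B_2$ vanishes. The Bogovskii operator of $B_2$ then represents it as $-\Div F$ with $\|F\|_Y\le C|a-a_0|$. It remains to solve
\[
L_{a,\widetilde U}v=P\Div F+B(v,v).
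\]
By Proposition \ref{prop-lin} and \eqref{bilin}, contraction gives a real solution with $\|v\|_X+\|v\|_{2,6}\le C|a-a_0|$. We set $U_a=\widetilde U+v$. Then $(a,U_a)$ is again $\delta$-admissible with $\delta\to0$, and the first part is proved.

From now on $L$, $\lambda$, $\phi$, $\psi$ and $Q$ refer to this pair, and
\[
\Phi(\theta)=e^{i\theta}\phi+e^{-i\theta}\overline\phi.
\]

\subsection{Periodic flows}

We seek $v_p(t)=V(\nu t)$ in the space $\mathcal V$ of real series $V(\tau)=\sum_kV_ke^{ik\tau}$ with $V_k\in\W$ and
\[
\|V\|_{\mathcal V}=\|V_0\|_X+\sum_{k\ne0}|k|\big(\|V_k\|_Z+\|V_k\|_{1,6}\big)<\infty.
\]
For $\nu$ near $\omega_0$ and a real series $f=\sum f_ke^{ik\tau}$, define $T_\nu f$ as follows. Subtract $\langle f_1,\psi\rangle\phi$ from $f_1$ and its conjugate from $f_{-1}$. Then apply $(ik\nu+L)^{-1}$ to the $k$-th coefficient. For $k=\pm1$ the inverse is taken on the corresponding spectral complement, and for $k=0$ it is given by Proposition \ref{prop-lin}.

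For $k\ne0$ the resulting coefficients $u_k$ satisfy $|k|\|u_k\|_6+\|u_k\|_{2,6}\le C\|f_k\|_6$. For large $|k|$ this follows from analyticity of the semigroup, and for the finitely many other $k$ from (H2) and perturbation.

In a nonzero mode of $V\otimes V'$, each product has a factor with nonzero index, and this factor decays like $\langle x\rangle^{-n}$. So Lemma \ref{lem-decay} and $|k|\le|j|+|k-j|$ give
\[
\|T_\nu B(V,V')\|_{\mathcal V}\le C\|V\|_{\mathcal V}\|V'\|_{\mathcal V}.
\]
Each coefficient of $T_\nu B(V,V')$ is continuous in $\nu$, by the resolvent identity and Lemma \ref{lem-decay}. By dominated convergence the whole series is continuous in $\nu$ with values in $\mathcal V$.

For small $\rho>0$, contraction now yields a solution of $V=\rho\Phi+T_\nu B(V,V)$. It is continuous in $(\rho,\nu)$, and
\[
V=\rho\Phi+\rho^2T_\nu B(\Phi,\Phi)+O(\rho^3).
\]
The function $V(\nu t)$ solves \eqref{eq} provided that
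\begin{equation}
i\nu-\lambda=\rho^2c(\rho,\nu),\qquad c(\rho,\nu)=\rho^{-3}\langle B(V,V)_1,\psi\rangle.
\label{bif}
\end{equation}

Let $(a,\rho,\nu)\to(a_0,0,\omega_0)$. The modes $0$ and $2$ of $T_\nu B(\Phi,\Phi)$ are bounded in $W^{2,6}$ and pointwise by $C/d$, hence precompact in $\W$. By uniqueness they tend to $k_0$ and $k_2$. As $B(\Phi,\Phi)$ has only even modes, it follows that $c(\rho,\nu)\to c_1$.

Suppose $\mu\beta>0$. For $a$ near $a_0$, the map $(\rho^2,\nu)\mapsto(-\mu/\re c,\ \omega+\rho^2\im c)$ sends the rectangle
\[
r_*^2/2\le\rho^2\le2r_*^2,\qquad|\nu-\omega|\le2(|c_1|+1)r_*^2
\]
into itself. Brouwer's theorem gives a solution of \eqref{bif}, with $\rho=r_*(1+o(1))$. This completes the proof of Proposition \ref{prop-branch}. For $w_p=Qv_p$ the construction also gives
\begin{equation}
|\langle v_p,\psi\rangle|=r_*(1+o(1)),\qquad\|w_p\|_X+\|\partial_tw_p\|_Z\le Cr_*^2.
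\label{per}
\end{equation}

\section{Amplitude equation}
\label{amp}

Assume $\beta\ne0$. We decompose a solution of \eqref{eq} as
\[
v=r\Phi(\theta)+w,\qquad z=re^{i\theta}=\langle v,\psi\rangle,\qquad w=Qv.
\]
With $b_\theta(u,v)=e^{-i\theta}\langle B(u,v),\psi\rangle$, the equation becomes
\begin{equation}
\dot r+ir\dot\theta=\lambda r+b_\theta(v,v)\quad(r>0),\qquad\partial_tw+Lw=QB(v,v).
\label{system}
\end{equation}

\begin{lemma}
\label{lem-cont}
Given $M_0$, there is $M_1$ such that the following holds for all small $\epsilon>0$. If $r(0)<3\epsilon$ and $\|w(0)\|_X\le M_0\epsilon^2$, then the solution exists and satisfies $\|w\|_X\le M_1\epsilon^2$ up to the first time at which $r=3\epsilon$, or for all times if there is none.
\end{lemma}

\begin{proof}
Let $C_0=1+6\sup_a\|\phi\|_X$. Suppose $\|v\|_X\le C_0\epsilon$ on $[0,j]$, which is true for $j=0$. By Lemma \ref{lem-loc}, $v$ exists on $[0,j+1]$ with $\|v\|_X\le C\epsilon$. Apply \eqref{main}, keeping the forcing constant after time $j+1$. This gives $\|w\|_X\le M_1\epsilon^2\le\epsilon$ on $[0,j+1]$, with $M_1$ independent of $j$ and $\epsilon$. If $r<3\epsilon$ on this interval, then $\|v\|_X\le C_0\epsilon$ there, and we proceed by induction.
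\end{proof}

Put $h(\theta)=Q_0(k_0+e^{2i\theta}k_2+e^{-2i\theta}\overline{k_2})$. At $a=a_0$ it satisfies $\omega_0h'+L_0h=Q_0B(\Phi,\Phi)$. The next lemma says that, in the norm of $\W$, the noncritical part forgets its distant past.

\begin{lemma}
\label{lem-slave}
Given $M,\eta>0$, there is $T$ with the following property. Let $|a-a_0|\le1/T$, and let $u=Qu$ solve
\[
\partial_tu+Lu=\alpha(t)\,QB\big(\Phi(\theta(t)),\Phi(\theta(t))\big)+f
\]
on $[t_0-T,t_0+T]$, where $\alpha$ and $\theta$ are real $C^1$ functions. Suppose that on this interval
\[
\|u\|_X+|\alpha|\le M,\qquad\|f\|_6+|\dot\alpha|+|\dot\theta-\omega|\le1/T.
\]
Then $\|u(t_0)-\alpha(t_0)h(\theta(t_0))\|_{1,6}\le\eta$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $t_0=0$ and $T\to\infty$. Along a subsequence, $\alpha$ tends to a constant $\alpha_0$, and $\theta(t)$ tends to $\theta_0+\omega_0t$ modulo $2\pi$, locally uniformly. By Lemma \ref{lem-cpt} the solutions have a limit $u$. The difference $u-\alpha_0h(\theta_0+\omega_0t)$ is nonzero at $t=0$, which contradicts Lemma \ref{lem-near}.
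\end{proof}

We next remove the oscillating terms from the equation for $r$. Write
\[
b_1+ib_2=b_\theta(\Phi,\Phi)=g_{20}e^{i\theta}+g_{11}e^{-i\theta}+g_{02}e^{-3i\theta},
\]
where $b_1,b_2$ are real, and $g_{20},g_{11},g_{02}$ are the pairings of $B(\phi,\phi)$, $2B(\phi,\overline\phi)$, $B(\overline\phi,\overline\phi)$ with $\psi$. Define periodic functions $m_2,m_3$ of mean zero by
\[
\omega m_2'=-b_1,\qquad\omega m_3'=-\beta_a-b_3,\qquad b_3=2\re b_\theta(\Phi,h)+2m_2b_1+m_2'b_2,
\]
where $-\beta_a$ is the mean of $b_3$.

We check that $\beta_a\to\beta$ as $a\to a_0$. By continuity it suffices to compute at $a=a_0$. The three terms of $b_3$ have the means
\[
2\re\big\langle B(\phi_0,Q_0k_0)+B(\overline{\phi_0},Q_0k_2),\psi_0\big\rangle,\qquad0,\qquad-\frac{\im(g_{20}g_{11})}{\omega_0}.
\]
On the other hand,
\[
(1-Q_0)k_0=\frac i{\omega_0}\big(g_{11}\phi_0-\overline{g_{11}}\,\overline{\phi_0}\big),\qquad
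(1-Q_0)k_2=-\frac i{\omega_0}\Big(g_{20}\phi_0+\frac{\overline{g_{02}}}3\,\overline{\phi_0}\Big).
\]
These two fields contribute $\frac i{\omega_0}(g_{20}g_{11}-|g_{11}|^2-\frac23|g_{02}|^2)$ to $c_1$. The real part of this number is the third mean above, so $\beta_{a_0}=\beta$.

Now set
\[
R=r+r^2m_2(\theta)+r^3m_3(\theta),\qquad\widetilde w=w-r^2h(\theta),
\]
with $R=0$ when $r=0$. Thus $R=r(1+O(r))$. Inserting \eqref{system} into
\[
\dot R=(1+2rm_2+3r^2m_3)\dot r+(rm_2'+r^2m_3')\,r\dot\theta
\]
gives the exact identity
\begin{equation}
\dot R=\mu R-\beta R^3+2r\re b_\theta(\Phi,\widetilde w)+\mathcal E(\theta,r,w).
\label{nf}
\end{equation}
Here $\mathcal E$ is a polynomial in $(r,w)\in\R\times\W$. Give $r$ weight one and $w$ weight two. Then $\mathcal E$ is the sum of $(\beta-\beta_a)r^3$, of bounded multiples of $\mu r^2$ and $\mu r^3$, and of terms of weight at least four with bounded coefficients.

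\begin{proposition}
\label{prop-amp}
Given $M\ge1$ and $\eta>0$, there are $T,\epsilon_0>0$ with the following property. Let $|a-a_0|\le\epsilon_0$ and $0<\epsilon\le\epsilon_0$. Let $v$ solve \eqref{eq} on $[t_0-T,t_0+T]$ with $r\le M\epsilon$ and $\|w\|_X\le M\epsilon^2$, and let $r(t_0)\ge\epsilon/M$. Then at time $t_0$,
\begin{equation}
\|\widetilde w\|_{1,6}\le\eta\epsilon^2,\qquad|\dot R-\mu R+\beta R^3|\le\eta\big(|\beta|\epsilon^3+|\mu|\epsilon\big).
\label{amp-est}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{system}, $|\dot r|\le C(|\mu|+\epsilon)\epsilon$. For fixed $T$ and small $\epsilon_0$ we thus have $r\ge\epsilon/(2M)$ and $\dot\theta=\omega+O(\epsilon)$ on the whole interval. Apply Lemma \ref{lem-slave} to $u=w/\epsilon^2$ and $\alpha=r^2/\epsilon^2$. Here $\dot\alpha=O(|\mu|+\epsilon)$ and $f=\epsilon^{-2}QB(2r\Phi+w,w)=O(\epsilon)$. This gives the first bound, with $\eta$ as small as we wish. The second follows from \eqref{nf}.
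\end{proof}

This does not yet exclude small persistent modulations of the periodic flow. The following proposition does.

\begin{proposition}
\label{prop-rigid}
Given $M$, let $a$ be sufficiently close to $a_0$ and $\mu\beta>0$. Let $v$ solve \eqref{eq} on $J$ with
\[
\tfrac34r_*\le R\le2r_*,\qquad\|w\|_X\le Mr_*^2.
\]
Suppose either that $J=\R$, or that $J=[0,\infty)$, $\beta<0$, and $v(0)$ has the same $\theta$ and $w$ as $v_p(0)$. Then $v$ is a time translate of $v_p$. In the second case $v=v_p$.
\end{proposition}

\begin{proof}
Write $\epsilon=r_*$, and mark the quantities belonging to $v_p$ by the index $p$. Both phases have derivative $\omega+O(\epsilon)$. So we can compare the solutions at equal phase, defining $s(t)$ by $\theta_p(s(t))=\theta(t)$. Below, quantities with index $p$ are evaluated at $s(t)$. Put
\[
\rho=r-r_p,\qquad u=w-w_p,\qquad N=\sup_J|\rho|.
\]
In the range under consideration, $r^{-1}\im b_\theta(v,v)$ is uniformly Lipschitz in $(r,w)$. Hence $|\dot s-1|\le C(|\rho|+\|u\|_{1,6})$. Moreover
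\begin{equation}
\partial_tu+Lu=QB(v+v_p,\rho\Phi+u)-(\dot s-1)(\partial_tw_p)(s),
\label{diff}
\end{equation}
and $s(0)=0$, $u(0)=0$ in the second case. By \eqref{per}, the last term can serve as $g$ in Proposition \ref{prop-lin}. We obtain $\sup\|u\|_X\le C\epsilon(N+\sup\|u\|_X)$. Together with \eqref{system} this gives
\begin{equation}
\|u\|_X\le C\epsilon N,\qquad|\dot s-1|\le CN,\qquad|\dot\rho|\le C\epsilon N.
\label{rough}
\end{equation}
It suffices to prove $N=0$. Suppose $N>0$, and let $\eta>0$.

Put $\alpha=(r^2-r_p^2)/(\epsilon N)$. By \eqref{rough}, $\alpha$ and $u/(\epsilon N)$ are bounded and $\dot\alpha=O(\epsilon)$. The right side of \eqref{diff}, divided by $\epsilon N$, equals $\alpha QB(\Phi,\Phi)+O(\epsilon)$ in $L^6$. So Lemma \ref{lem-slave} and Proposition \ref{prop-amp} provide $T=T(\eta)$ such that, for $a$ near $a_0$,
\[
\|\widetilde w-\widetilde w_p\|_{1,6}\le\eta\epsilon N,\qquad\|\widetilde w\|_{1,6}\le\eta\epsilon^2.
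\]
This holds for all $t$ in the first case and for $t\ge T$ in the second.

Let $\widetilde\rho=R-R_p=\rho(1+O(\epsilon))$, and subtract the two equations \eqref{nf}. The difference of the terms $\mathcal E$ is at most $C(|\beta-\beta_a|+\epsilon)\epsilon^2N$. The change of time produces $(\dot s-1)\dot R_p=O(\epsilon^3N)$. Hence, for $a$ near $a_0$ and the same $t$,
\[
\Big|\frac{d\widetilde\rho}{dt}+\beta\big(R^2+RR_p+R_p^2-\epsilon^2\big)\widetilde\rho\Big|\le C\eta\epsilon^2N,
\]
with $C$ independent of $\eta$. Since $R,R_p\ge\frac34\epsilon$, the expression in parentheses is at least $\frac{11}{16}\epsilon^2$.

As $\widetilde\rho$ is bounded, we may integrate from $-\infty$ if $\beta>0$ and from $+\infty$ if $\beta<0$. This gives $|\rho|\le C\eta N$ for these $t$. In the second case \eqref{rough} covers $[0,T]$. Altogether $N\le C(\eta+T\epsilon)N$. Choosing first $\eta$ and then $|a-a_0|$ small, we reach a contradiction.
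\end{proof}

\section{Proof of Theorems \ref{thm-super} and \ref{thm-sub}}
\label{proof}

\begin{proof}[Proof of Theorem \ref{thm-super}]
We use Proposition \ref{prop-amp} with $\eta=10^{-3}$ and a fixed large $M$. We then choose $\epsilon_1>0$ small and put $\varepsilon=\epsilon_1^2$. Finally we take $\delta$ so small that the preceding results apply, that $|\mu|\le\beta\epsilon_1^2/4$, and that $\mathcal O\subset\mathcal B$ when $\mu>0$.

\medskip
\emph{Step 1. Global existence.} Let $v(0)\in\mathcal B$, and apply Lemma \ref{lem-cont} with $\epsilon=\epsilon_1$. Suppose $r$ first reaches $3\epsilon_1$ at time $t_1$. Let $t_0$ be the last earlier time with $R=\epsilon_1$, so that $\dot R(t_0)\ge0$. Since $r(0)\le C\epsilon_1^2$ and $|\dot r|\le C\epsilon_1^2$, both $t_0$ and $t_1-t_0$ exceed $c/\epsilon_1\ge T$. But then \eqref{amp-est} gives $\dot R(t_0)<0$. Hence the solution is global and $\|v\|_X\le C_0\epsilon_1$.

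Fix $a$ from now on. Let $\mathcal A$ be the set of solutions on $\R$ with $\|v\|_X\le C_0\epsilon_1$. By Lemma \ref{lem-cpt}, if $v_k(0)\in\mathcal B$ and $t_k\to\infty$, a subsequence of $v_k(t_k+\cdot)$ converges in $C_{\rm loc}(\R;\W)$ to an element of $\mathcal A$. We call it a limit solution.

\medskip
\emph{Step 2. Solutions defined for all times.} Let $0\ne v\in\mathcal A$ and $\epsilon=\sup R$. Proposition \ref{prop-lin} gives $\sup\|w\|_X\le C(\epsilon+\sup\|w\|_X)^2$. As $\epsilon_1$ is small, it follows that $\sup\|w\|_X\le C\epsilon^2$. In particular $\epsilon>0$, and \eqref{amp-est} holds whenever $R\ge\epsilon/4$.

There is a sequence of times along which $R\to\epsilon$ and $\dot R\to0$. Therefore
\[
|\mu-\beta\epsilon^2|\le\eta(\beta\epsilon^2+|\mu|).
\]
For $\mu\le0$ this is impossible. In that case all limit solutions vanish, which proves the first assertion.

Let $\mu>0$. Then $0.99r_*\le\sup R\le1.01r_*$. Since $x-x^3\ge21/64$ on $[\frac12,\frac34]$, estimate \eqref{amp-est} also shows that $\dot R\ge\mu r_*/4$ whenever $\frac12r_*\le R\le\frac34r_*$.

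\medskip
\emph{Step 3. The two alternatives.} Where $r>0$, both $R$ and $\dot R$ are continuous functions of $v(t)\in\W$. By Step 2 and compactness there is $T_1$, common to all $v(0)\in\mathcal B$, such that
\begin{equation}
\dot R(t)\ge\mu r_*/5\qquad\mbox{if }t\ge T_1\mbox{ and }\tfrac12r_*\le R(t)\le\tfrac34r_*.
\label{trap}
\end{equation}
Let $\mathcal S$ be the set of $v(0)\in\mathcal B$ for which $R\le r_*/2$ on $[T_1,\infty)$. It is closed in $\mathcal B$, by continuous dependence. By Step 2, all limit solutions arising from $\mathcal S$ vanish. Thus $\|v(t)\|_{1,6}\to0$ uniformly on $\mathcal S$.

If $v(0)\in\mathcal B\setminus\mathcal S$, then \eqref{trap} gives $R\ge\frac34r_*$ for all large $t$. By Step 2 and Proposition \ref{prop-rigid}, every limit solution of $v$ is a translate of $v_p$. Hence $\dist(v(t),\mathcal O)\to0$.

\medskip
\emph{Step 4. Stability.} If $v(0)\in\mathcal B$ is close enough to $\mathcal O$ in $\W$, then $R(T_1)>\frac34r_*$ by \eqref{per} and continuous dependence. So $R\ge\frac34r_*$ on $[T_1,\infty)$, and $v$ converges to $\mathcal O$.

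Suppose that $v_k(0)\in\mathcal B$ and $\dist(v_k(0),\mathcal O)\to0$, but $\dist(v_k(t_k),\mathcal O)\ge c>0$. Continuous dependence forces $t_k\to\infty$. A limit solution then satisfies $R\ge\frac34r_*$ on $\R$ and does not lie on $\mathcal O$. This contradicts Proposition \ref{prop-rigid}, and the third assertion follows.

\medskip
\emph{Step 5. Density.} It remains to show that $\mathcal S$ has no interior point. Fix a small $c>0$. Choose an integer $T_2\ge T_1$ such that $\|v(t)\|_{1,6}\le c\mu/2$ for $t\ge T_2$ and $v(0)\in\mathcal S$. In the Banach space of real $v\in C([T_2,\infty);\W)$ that are bounded in $X$, consider the convex open set
\[
\mathcal U=\big\{\sup\|v\|_X<2C_0\epsilon_1,\ \sup\|v\|_{1,6}<c\mu\big\}.
\]
For real $f\in QX$ define $\mathcal T(v,f)=z\phi+\overline z\overline\phi+w$ by
\[
z(t)=-\int_t^\infty e^{\lambda(t-s)}\langle B(v,v),\psi\rangle\,ds,\qquad
\partial_tw+Lw=QB(v,v),\quad w(T_2)=f.
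\]
Since $\mu>0$, the fixed points of $\mathcal T(\cdot,f)$ are exactly the bounded solutions of \eqref{eq} on $[T_2,\infty)$ with $Qv(T_2)=f$.

By \eqref{bilin} and \eqref{main}, $\mathcal T$ is a continuous polynomial map with $\|\partial_v\mathcal T\|\le C(c+\epsilon_1)\le1/2$ on $\mathcal U$. So there is at most one fixed point in $\mathcal U$. By the implicit function theorem, the set of $f$ for which one exists is open, and on this set $z(T_2)=\zeta(f)$ is a real analytic function.

Solutions in $\mathcal U$ stay away from $\mathcal O$. Hence, by Step 3, a point $v(0)\in\mathcal B$ belongs to $\mathcal S$ if and only if $\zeta(Qv(T_2))$ is defined and equals $\langle v(T_2),\psi\rangle$. The map $v(0)\mapsto v(T_2)$ is real analytic by Lemma \ref{lem-loc}. Thus, near each of its points, $\mathcal S$ is the zero set of a real analytic function.

By the identity theorem, the interior of $\mathcal S$ is closed in $\mathcal B$. Since $\mathcal B$ is connected and $v_p(0)\in\mathcal B\setminus\mathcal S$, the interior is empty.
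\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sub}]
Take $v(0)=v_p(0)+\kappa\Phi(\theta_p(0))$ with $\kappa\ne0$ real and arbitrarily small. This changes $r(0)$, but neither $\theta(0)$ nor $w(0)$. By \eqref{per} and Lemma \ref{lem-cont} with $\epsilon=r_*$, the solution exists and satisfies $\|w\|_X\le M_1r_*^2$ as long as $\frac34r_*\le R\le2r_*$. If this lasted forever, Proposition \ref{prop-rigid} would give $v=v_p$, which is false. So $R$ reaches $\frac34r_*$ or $2r_*$ in finite time. By \eqref{per}, the distance from $\mathcal O$ at that time is at least $cr_*$.
\end{proof}

\end{document}
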